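\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}

\title[The twisted Lusternik-Fet theorem by curve shortening]{A curve shortening proof of the Lusternik-Fet theorem on twisted cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{37J46, 58E05}
\keywords{Periodic orbits, Magnetic flows, Tonelli Hamiltonians, Curve shortening}

\begin{abstract}
Asselle and Benedetti proved that a Tonelli Hamiltonian $H$ on a twisted cotangent bundle of a closed non-aspherical manifold has a contractible periodic orbit on almost every energy level above $e_0(H)$. We give a short proof of this theorem. It applies Birkhoff's curve shortening once, to Lipschitz loops with the uniform topology, and needs no Hilbert manifold, Palais-Smale sequence or gradient flow.
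\end{abstract}

\maketitle

\section{Introduction}

Consider a closed manifold $M$ with a closed two-form $\sigma$, and equip the cotangent bundle $\pi:T^*M\rightarrow M$ with the twisted symplectic form
\[
\omega_\sigma\ :=\ dp\wedge dq\ +\ \pi^*\sigma\,.
\]
Suppose that $H:T^*M\rightarrow\R$ is \textit{Tonelli}, that is, smooth and fibrewise superlinear with positive definite fibrewise Hessian. By an \textit{orbit} we mean a trajectory of the vector field $X$ given by $\imath_X\omega_\sigma=-dH$. A periodic orbit is \textit{contractible} if its projection to $M$ is. We are concerned with the energies above
\[
e_0(H)\ :=\ \max_{q\in M}\ \min_{p\in T_q^*M}\ H(q,p)\,.
\]
The purpose of this paper is to give a simpler proof of the main result of \cite{AB16}.

\begin{theorem}[Asselle-Benedetti]\label{thm:main}
Suppose that $\pi_n(M)\neq0$ for some $n\geq2$. Then the energies $k>e_0(H)$ for which $H^{-1}(k)$ contains no contractible periodic orbit form a set of Lebesgue measure zero.
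\end{theorem}

For geodesic flows this is the theorem of Lusternik and Fet \cite{LF51}, which extends work of Birkhoff \cite{Bir17}. In the magnetic case, the idea of taking a minimax of length plus magnetic flux is due to Novikov \cite{Nov82}. The obstacle is that this functional does not control the length. Following Contreras \cite{Con06}, Asselle and Benedetti overcome it with Struwe's monotonicity argument \cite{Str90}, which they apply to the free-period action form on the Hilbert manifold of $H^1$-loops; see also \cite{Ben16} and the recent account in \cite[Section 4]{ABM26}. This requires one to modify $H$ at infinity, to establish the regularity of the action form, to prove a compactness theorem of Palais-Smale type, to truncate an incomplete gradient flow, and to control the period along the flow lines.

Other proofs cover parts of the theorem. Asselle and Schm\"aschke \cite{AS16} treat kinetic Hamiltonians and integral $\sigma$ by symplectic reduction. Groman and Merry \cite{GM18} use symplectic cohomology when $\sigma$ is not weakly exact. Cheng and Zhou \cite{CZ21} develop a minimax scheme for curves of constant geodesic curvature on $S^2$. For exact $\sigma$, Ta{\u\i}manov \cite{Tai10} regularizes Novikov's functional on the $H^1$-loops and finds orbits for a dense set of low energies.
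\medskip

Our proof keeps Novikov's minimax and Struwe's idea of differentiating the minimax value in the energy, and it needs none of the five analytic steps listed above. We consider pairs $(x,T)$, where $x$ is a loop and $T$ is an upper bound for its speed in the Finsler metric defined by $H^{-1}(k)$. The action of the pair is $T$ plus the flux through $x$. In the uniform topology this action is continuous, and the pairs with $T\leq R$ form a compact set. If there is no contractible periodic orbit, Birkhoff's shortening map therefore lowers the action by a definite amount when $\delta\leq T\leq R$. The pairs with $T\leq\delta$ are never near the top of a sweepout, and those with $T\geq R$ lose much action when the energy is lowered. It follows that the minimax value has infinite right derivative at $k$, and for a monotone function this happens only on a null set. The shortening map is not iterated, so we never have to bound the length of the loops it produces.

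The two-step replacement of arcs is Birkhoff's (see \cite[Section 4]{CM11} for an exposition), and broken orbits have been used for Tonelli systems before, for instance in \cite{AM16}. Our contribution is the setting in which one such replacement is enough. The only tools we take for granted are standard ones: the local theory of Finsler geodesics and the theorems of Stokes, of Arzel\`a-Ascoli, and of Lebesgue on monotone functions.
\medskip

Section \ref{sec:action} introduces the action and the shortening map. Section \ref{sec:short} defines sweepouts and deals with their short loops. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{The action of loops with bounded speed}\label{sec:action}

\subsection{The Finsler metric of an energy level}

For a one-form $\beta$ on $M$, the translation $\tau_\beta(q,p):=(q,p+\beta_q)$ satisfies
\begin{equation}\label{eq:transl}
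\tau_\beta^*\,\omega_\sigma\ =\ \omega_{\sigma+d\beta}\,.
\end{equation}
Let $\beta_q$ be the minimum point of $H(q,\cdot)$, which is smooth in $q$ by the implicit function theorem. Replacing $(H,\sigma)$ with $(H\circ\tau_\beta,\sigma+d\beta)$, we may assume that $H$ attains its fibrewise minimum on the zero section. For $k>e_0(H)$ the fibres of $\{H\leq k\}$ are then compact convex neighbourhoods of the origin with smooth, positively curved boundary. Hence
\begin{equation}\label{eq:finsler}
F_k(q,v)\ :=\ \max\big\{\,p(v)\ \big|\ H(q,p)\leq k\,\big\}
\end{equation}
is a possibly non-reversible Finsler metric, whose unit cosphere bundle is $H^{-1}(k)$.

A \textit{magnetic geodesic} of energy $k$ is the projection of an orbit segment in $H^{-1}(k)$, reparametrized with constant positive $F_k$-speed and the same orientation. The orbit can be recovered from it, because $p$ is the unique maximizer in \eqref{eq:finsler} when $v$ is a positive multiple of $\dot q=\partial_pH(q,p)$. Thus closed magnetic geodesics lift to periodic orbits.

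The metric $F_k$ increases with $k$, and it does so at a definite rate.

\begin{lemma}\label{lem:growth}
For every $k>e_0(H)$ there is $a>0$ such that
\[
F_{k+\lambda}\ \geq\ (1+a\lambda)\,F_k\,,\quad\forall\,\lambda\in[0,1]\,.
\]
\end{lemma}

\begin{proof}
The set $\{H\leq k\}$ is compact, so there is $b\geq1$ such that $H(q,(1+s)p)\leq k+bs$ for all $(q,p)$ in this set and all $s\in[0,1]$. Take $a=1/b$ and $s=a\lambda$.
\end{proof}

Until the end of Section \ref{sec:short} we fix $k>e_0(H)$, and all constants may depend on $k$. Speed and length refer to $F_k$, and the length is denoted by $\ell$. We choose a Riemannian metric $g$ with $|v|\leq F_k(q,v)$ and write $d$ for its distance.

We use the following classical fact; see \cite[Sections 5.3 and 6.3]{BCS00}, and \cite{Min15} for non-smooth competitors. \textit{On a closed Finsler manifold, any two sufficiently close points are joined by a geodesic $[0,1]\rightarrow M$ that depends continuously on them in the $C^1$-topology and is strictly shorter than all Lipschitz curves with the same endpoints, apart from its own monotone reparametrizations.} It carries over to magnetic geodesics because, as is well known, these are locally Finsler geodesics.

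\begin{lemma}\label{lem:chord}
There are $r\geq\rho>0$ such that $2r$ is less than the injectivity radius of $g$, the closed $g$-ball $W_q$ of radius $r$ about any $q\in M$ is convex, and the following holds. Whenever $d(q,q')\leq\rho$, there is a curve $\gamma:[0,1]\rightarrow W_q$ from $q$ to $q'$, called the chord, with these properties:
\begin{enumerate}
\item It is constant if $q=q'$ and a magnetic geodesic otherwise. It depends continuously on $(q,q')$ in the $C^1$-topology.
\item If $\theta$ is a primitive of $\sigma$ on $W_q$ and $x$ is a Lipschitz curve in $W_q$ from $q$ to $q'$, then
\[
\ell(\gamma)+\int_\gamma\theta\ \leq\ \ell(x)+\int_x\theta\,,
\]
with equality only if $x$ is a monotone reparametrization of $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a point of $M$, take a local primitive of $\sigma$ vanishing at that point and multiply it by a cut-off function with small support. This gives a one-form $\theta$ on $M$ with $|\theta|\leq1/2$ everywhere and $d\theta=\sigma$ on an open neighbourhood $U$ of the point. Then $F_k+\theta$ is a Finsler metric with unit cosphere bundle $\tau_\theta(H^{-1}(k))$. Its geodesics are the projections of the oriented characteristics of $dp\wedge dq$ on this hypersurface. By \eqref{eq:transl}, the non-constant ones contained in $U$ are reparametrized magnetic geodesics.

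Cover $M$ by finitely many such sets $U_j$, with forms $\theta_j$. Take $r$ as in the statement and so small that every $W_q$ lies in some $U_j$. If $\rho$ is small and $d(q,q')\leq\rho$, the fact quoted above provides, for each $j$, a shortest $(F_k+\theta_j)$-geodesic from $q$ to $q'$, and it lies in $W_q$. Choose $j$ with $W_q\subset U_j$ and let $\gamma$ be this geodesic, reparametrized with constant $F_k$-speed. Property (2) holds for $\theta_j$, hence for every primitive, since two primitives on $W_q$ differ by an exact form. By (2), $\gamma$ does not depend on $j$. As the condition $W_q\subset U_j$ is open in $q$, property (1) follows.
\end{proof}

\subsection{Flux and action}

Let $\T:=\R/\Z$. A \textit{cap} of a continuous loop $x:\T\rightarrow M$ is a homotopy class, relative to the boundary, of discs bounded by $x$. A homotopy of loops carries caps along, by attaching its cylinder to the disc. In this way the set $\Lambda$ of capped loops is a covering space of the space of contractible continuous loops with the uniform distance $d_\infty$. We omit the cap from the notation. If $x\in\Lambda$ is Lipschitz, its \textit{flux} $\Sigma(x)$ is the integral of $\sigma$ over a Lipschitz disc representing the cap. It is well defined by Stokes' theorem.

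If $d_\infty(x,y)\leq2r$, the \textit{straight homotopy} $w(s,t)$ moves $x(t)$ to $y(t)$ along the shortest $g$-geodesic. It is a smooth function of $(s,x(t),y(t))$. For Lipschitz loops we thus have $|\partial_tw|\leq\mathrm{const}\cdot(|\dot x|+|\dot y|)$, while $|\partial_sw|\leq d_\infty(x,y)$. So there is $C>0$ such that
\begin{equation}\label{eq:flux}
|\Sigma(x)-\Sigma(y)|\ \leq\ C\,d_\infty(x,y)\,\big(\ell(x)+\ell(y)\big)
\end{equation}
whenever the straight homotopy carries the cap of $x$ to that of $y$. We now define
\[
\Lambda_k\ :=\ \Big\{(x,T)\in\Lambda\times[0,+\infty)\ \Big|\ x\text{ is Lipschitz and }F_k(x,\dot x)\leq T\text{ a.e.}\Big\}\,,
\]
with the topology induced by $\Lambda\times[0,+\infty)$, and the \textit{action}
\[
A(x,T)\ :=\ T\ +\ \Sigma(x)\,.
\]
Note that the energy enters only through the domain $\Lambda_k$.

\begin{lemma}\label{lem:compact}
The action is continuous on $\Lambda_k$. For every $R>0$, the set $\Lambda_k\cap\{T\leq R\}$ becomes compact when the caps are forgotten.
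\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:flux} and $\ell(x)\leq T$. The speed bound is equivalent to requiring that the $F_k$-distance from $x(s)$ to $x(t)$ be at most $T(t-s)$ for all $s\leq t$. This condition and contractibility pass to uniform limits, so compactness follows from the Arzel\`a-Ascoli theorem.
\end{proof}

\subsection{The shortening map}

We adapt Birkhoff's construction by letting the mesh of the subdivision vary continuously with $T$. One map then acts on loops of all lengths.

\begin{proposition}\label{pro:birkhoff}
For every $R>0$ there is a continuous map $\Psi:\Lambda_k\rightarrow\Lambda_k$ with the following properties:
\begin{enumerate}
\item The loop $x$ is joined to the loop of $\Psi(x,T)$ by a path in $\Lambda$ that depends continuously on $(x,T)$ and is stationary if $x$ is constant.
\item The function $A-A\circ\Psi$ is non-negative and does not depend on the cap.
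\item If this function vanishes at $(x,T)$ and $0<T\leq R$, then $x$ is a closed magnetic geodesic.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $N\geq R/\rho$. Given $(x,T)\in\Lambda_k$, set
\[
h\ :=\ \frac{1}{\max\{N,\,T/\rho\}}\,,\qquad t_i\ :=\ \min\{ih,1\}\,,\quad i=0,1,2,\dots
\]
The arc $x_i:=x|_{[t_i,t_{i+1}]}$ has length at most $Th\leq\rho$. Hence it lies in $W_{x(t_i)}$, and its endpoints are joined by a chord $\gamma_i$. For $i\geq1/h$ both reduce to a point, so locally in $(x,T)$ only finitely many indices matter. Let $y$ be the loop that runs through $\gamma_i$ at constant speed during $[t_i,t_{i+1}]$. When one of these intervals shrinks to a point, so does its chord. By Lemma \ref{lem:chord}(1), $y$ and $\ell(y)=\sum_i\ell(\gamma_i)$ therefore depend continuously on $(x,T)$.

Next we pass to constant speed. If $\ell(y)>0$, let $\bar y$ be the loop that runs through the same chords, spending the time $\ell(\gamma_i)/\ell(y)$ on $\gamma_i$. Then $y=\bar y\circ\phi$, where $\phi(t):=\ell(y|_{[0,t]})/\ell(y)$. The loops
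\[
y_s(t)\ :=\ \bar y\big((1-s)\phi(t)+st\big)\,,\quad s\in[0,1]\,,
\]
join $y$ to $\bar y$ and depend continuously on $(s,x,T)$. If $\ell(y)=0$, put $y_s:=\bar y:=y$. Continuity holds at such points too, because $y_s$ always stays within distance $\ell(y)$ of $x(0)$.

We carry the cap from $x$ to $y$ along the straight homotopy, and then to $\bar y$ along $y_s$. This defines a continuous map
\[
B:\Lambda_k\longrightarrow\Lambda_k\,,\qquad B(x,T)\ :=\ \big(\bar y,\ell(y)\big)\,,
\]
which satisfies (1). The homotopy $y_s$ factors through a curve, so it preserves the flux. The straight homotopy fixes the points $x(t_i)$ and moves $x_i$ to $\gamma_i$ inside the convex ball $W_{x(t_i)}$. If $\theta_i$ is a primitive of $\sigma$ on that ball, Stokes' theorem gives
\[
A(x,T)-A(B(x,T))\ =\ \big[T-\ell(x)\big]\ +\ \sum_i\Big[\ell(x_i)+\int_{x_i}\theta_i-\ell(\gamma_i)-\int_{\gamma_i}\theta_i\Big]\,.
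\]
Every bracket is independent of the cap, and non-negative by the speed bound and Lemma \ref{lem:chord}(2). So $B$ satisfies (2). If all the brackets vanish, then $x$ has constant speed $T$ and each $x_i$ is a reparametrization of $\gamma_i$. In that case $x=y=\bar y$ and $B(x,T)=(x,T)$.

Finally, let $P(x,T):=\big(x(\cdot+\tfrac1{2N}),T\big)$, with the cap carried along the rotation. This map preserves $A$, and
\[
\Psi\ :=\ B\circ P\circ B
\]
satisfies (1) and (2). Under the assumptions of (3) we have $h=1/N$, and neither application of $B$ lowers the action. Thus $B$ fixes both $(x,T)$ and $P(x,T)$. This means that $x$ is a magnetic geodesic on each of the intervals $[\frac{j}{2N},\frac{j+2}{2N}]$, $j\in\Z$. Their interiors cover $\T$, and (3) follows.
\end{proof}

\section{The action of the short loops in a sweepout}\label{sec:short}

From now on let $n\geq2$ be such that $\pi_n(M)\neq0$. Let $D\subset\R^{n-1}$ be the closed unit ball and fix $z_0\in\partial D$. The map
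\[
(z,t)\ \longmapsto\ \Big(z,\ \sqrt{1-|z|^2}\,\cos2\pi t,\ \sqrt{1-|z|^2}\,\sin2\pi t\Big)
\]
presents $S^n$ as the quotient of $D\times\T$ in which each circle over $\partial D$ is collapsed to a point. A continuous map $S^n\rightarrow M$ is therefore the same as a continuous family of loops $(x_z)_{z\in D}$ in which $x_z$ is a constant loop for every $z\in\partial D$.

\begin{definition}
A sweepout of energy $k$ is a continuous map $u:D\rightarrow\Lambda_k$, $u(z)=(x_z,T_z)$, such that the loops $x_z$ form a map $S^n\rightarrow M$ that is not null-homotopic, and $\Sigma(x_{z_0})=0$. The set of these sweepouts is denoted by $\mathfrak U_k$.
\end{definition}

The set $\mathfrak U_k$ is not empty. Indeed, take a smooth map $S^n\rightarrow M$ that is not null-homotopic. Its loops have uniformly bounded speed, so $T_z$ can be taken to be a large constant. Since $D$ is simply connected, the family lifts to $\Lambda$ with the constant cap at $z_0$. Moreover, Proposition \ref{pro:birkhoff}(1) shows that
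\begin{equation}\label{eq:inv}
\Psi\circ u\ \in\ \mathfrak U_k\,,\quad\forall\,u\in\mathfrak U_k\,.
\end{equation}

Short loops stay a definite amount below the top of any sweepout. The reason is the same as in \cite[Sections 3 and 4]{AB16}: their flux is quadratic in their length, up to a locally constant term.

\begin{lemma}\label{lem:short}
There is $\delta>0$ such that, for all $u\in\mathfrak U_k$ and all $z\in D$ with $T_z\leq\delta$,
\[
A(u(z))\ \leq\ \max_D\,A\circ u\ -\ \delta\,.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $4\delta\leq r$ and $C(4\delta)^2\leq\delta$. For $\zeta\in D$ with $T_\zeta\leq4\delta$, let $\hat x_\zeta$ be the constant loop at $x_\zeta(0)$, capped through the straight homotopy from $x_\zeta$. We have $d_\infty(x_\zeta,\hat x_\zeta)\leq\ell(x_\zeta)\leq4\delta$, so \eqref{eq:flux} yields
\begin{equation}\label{eq:iso}
|\Sigma(x_\zeta)-\Sigma(\hat x_\zeta)|\ \leq\ \delta\,.
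\end{equation}
If $T_\zeta<4\delta$ for all $\zeta\in D$, the straight homotopies would deform the map $S^n\rightarrow M$ into one that factors through $D$, and it would be null-homotopic. Hence there is a segment $[z,z']\subset D$ along which $T_\zeta\leq4\delta$ and such that $T_{z'}=4\delta$. By \eqref{eq:flux} applied to constant loops, $\Sigma(\hat x_\zeta)$ is locally constant, and so constant, on this segment. Using \eqref{eq:iso} at both ends, we find
\[
A(u(z'))-A(u(z))\ \geq\ T_{z'}-T_z-2\delta\ \geq\ \delta\,.\qedhere
\]
\end{proof}

\section{Periodic orbits on almost every energy level}\label{sec:proof}

We now let the energy vary and consider the minimax function
\[
c(k)\ :=\ \inf_{u\in\mathfrak U_k}\ \max_D\ A\circ u\,,\qquad k>e_0(H)\,.
\]
It is finite, because $\mathfrak U_k$ is not empty and $A(u(z_0))=T_{z_0}\geq0$ for every sweepout. It is non-decreasing, because $\mathfrak U_k$ shrinks as $F_k$ grows.

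\begin{proposition}\label{pro:slope}
If $k>e_0(H)$ and $H^{-1}(k)$ contains no contractible periodic orbit, then
\[
\lim_{\lambda\downarrow0}\ \frac{c(k+\lambda)-c(k)}{\lambda}\ =\ +\infty\,.
\]
\end{proposition}

\begin{proof}
Let $a$ and $\delta$ be given by Lemmas \ref{lem:growth} and \ref{lem:short} at the energy $k$. Fix $R>\delta$ and let $\Psi:\Lambda_k\rightarrow\Lambda_k$ be given by Proposition \ref{pro:birkhoff}. The function $A-A\circ\Psi$ is continuous and independent of the cap. It is positive where $\delta\leq T\leq R$, since there is no contractible closed magnetic geodesic of energy $k$. By Lemma \ref{lem:compact} there is $\varepsilon>0$ such that
\begin{equation}\label{eq:gain}
A\circ\Psi\ \leq\ A-\varepsilon\quad\text{on }\ \Lambda_k\cap\{\delta\leq T\leq R\}\,.
\end{equation}

Take $\lambda\in(0,1]$ and any $u=(x,T)\in\mathfrak U_{k+\lambda}$, and put $m:=\max_DA\circ u$. By Lemma \ref{lem:growth}, the same loops with the speed bounds $T'_z:=T_z/(1+a\lambda)$ form a sweepout $u'\in\mathfrak U_k$, and
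\begin{equation}\label{eq:lower}
A(u'(z))\ =\ A(u(z))-a\lambda T'_z\ \leq\ m-a\lambda T'_z\ \leq\ m\,.
\end{equation}
Since $\Psi$ never increases the action, for every $z\in D$ we have
\[
A\big(\Psi(u'(z))\big)\ \leq\
\begin{cases}
\ m-\delta&\text{if }T'_z\leq\delta\,,\text{ by Lemma \ref{lem:short}},\\
\ m-\varepsilon&\text{if }\delta\leq T'_z\leq R\,,\text{ by \eqref{eq:gain}},\\
\ m-a\lambda R&\text{if }T'_z\geq R\,,\text{ by \eqref{eq:lower}}.
\end{cases}
\]
By \eqref{eq:inv}, this gives $c(k)\leq m-\min\{\delta,\varepsilon,a\lambda R\}$. Taking the infimum over $u$, we obtain
\[
c(k+\lambda)-c(k)\ \geq\ \min\{\delta,\,\varepsilon,\,a\lambda R\}\,.
\]
As $\delta$ and $\varepsilon$ do not depend on $\lambda$, the difference quotient is at least $aR$ for all small $\lambda$. The claim follows, because $R$ can be arbitrarily large and $a$ does not depend on $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
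By Lebesgue's theorem, the monotone function $c$ has a finite derivative at almost every $k>e_0(H)$. By Proposition \ref{pro:slope}, for each such $k$ the level $H^{-1}(k)$ contains a contractible periodic orbit.
\end{proof}

\end{document}
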